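\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Prep}{Prep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{The Tits alternative for rational functions via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bell, Huang, Peng, and Tucker
that a finitely generated semigroup of complex rational functions has
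polynomially bounded growth unless it contains a nonabelian free
semigroup. Apart from constant maps and the classical degree one case,
we show that in the absence of free subsemigroups every element is
determined by its value and first derivative at one point with finite
orbit. The growth bound then follows from the chain rule. The proof
uses no invariant measures, and it treats power maps, Chebyshev
polynomials, and Latt\`es maps in the same way as all other maps.
\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Tits} proved that a finitely generated linear group with no
nonabelian free subgroup is virtually solvable. For semigroups of
invertible matrices the corresponding result is due to Okni\'nski and
Salwa \cite{OS}: a finitely generated one with no nonabelian free
subsemigroup generates a virtually nilpotent group, and so has
polynomially bounded growth \cite{Wolf}. Bell, Huang, Peng, and Tucker
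\cite{BHPT} found that the same dichotomy of growth holds for rational
functions under composition. The purpose of this paper is to give a
simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{BHPT}}]\label{main}
Every finitely generated semigroup of rational functions in $\bC(x)$
either has polynomially bounded growth or contains a nonabelian free
semigroup.
\end{thm}

Call a rational function of degree $d>1$ \emph{special} if it is
conjugate to $x^{\pm d}$, to $\pm T_d$ with $T_d$ the Chebyshev
polynomial, or to a Latt\`es map. This notion plays no part in our
proof of Theorem \ref{main}. Together with Ritt's theorem on commuting
functions, however, the method also recovers the following refinement.

\begin{thm}[{\cite[Theorem 1.2]{BHPT}}]\label{linear}
If the semigroup in Theorem \ref{main} has a non-special element of
degree greater than $1$, then it either has linear growth or contains
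a nonabelian free semigroup.
\end{thm}

Both results are deduced from the next theorem.

\begin{thm}\label{jet}
Let $\cS$ be a finitely generated semigroup of nonconstant rational
functions in $\bC(x)$. Suppose that $\cS$ has an element of degree
greater than $1$ and contains no nonabelian free semigroup. Then, after
a M\"obius change of coordinate, there is a nonempty finite set
$\cO\subset\bC$, mapped into itself by $\cS$, such that for each
$\beta\in\cO$ the map
\[
u\longmapsto \bigl(u(\beta),\,u'(\beta)\bigr)
\]
is injective on $\cS$.
\end{thm}

For instance, when $\cS$ is generated by $x^2$ and $x^3$ we may take
$\cO=\{1\}$, and $x^d$ is recovered from its derivative $d$ at $1$.

The proof in \cite{BHPT} has two parts. The first is a ping-pong
argument with canonical heights, which shows that if there is no free
subsemigroup then all elements of degree greater than $1$ have the same
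preperiodic points. The second bounds the growth of such a semigroup.
For non-special maps, it passes to a common measure of maximal entropy
by a theorem of Yuan and Zhang \cite{YZ} and applies the rigidity
theorems of Levin \cite{Levin} and Ye \cite{Ye}. The three special
families are handled one at a time, using work of Kawaguchi and
Silverman \cite{KS} and the classification of Latt\`es maps
\cite{MilLattes}. Beaumont \cite{Bea1} has sharpened the first part to
obtain a uniform alternative, for which he quotes the second part. His
extension to cancellative semigroups that are not finitely generated
\cite{Bea2} also relies on these rigidity theorems.

We keep the idea of the first part, in the form of a single inequality
(Lemma \ref{finite}). The idea of comparing derivatives along a finite
orbit also comes from \cite[Lemmas 4.4--4.6]{BHPT}, where it is applied
to non-special maps, following \cite{Ye}. What is new is that we go on
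using the absence of free subsemigroups after the finite orbit has been
found. It produces a repelling fixed point in a minimal orbit (Lemma
\ref{orbit}), and at that point a computation with one Taylor
coefficient (Lemma \ref{local}) replaces both the rigidity theorems and
the case analysis. Related computations at \emph{superattracting} fixed
points appear in work of Jiang and Zieve \cite{JZ}, Pakovich \cite{Pak},
and Hindes \cite{Hindes}. The only results quoted in the proof of
Theorem \ref{jet} are the existence of a height function and a textbook
description of the Julia set.

The paper is organized as follows. Section \ref{prelim} fixes notation
and records two standard facts. Section \ref{jet-sec} proves Theorem
\ref{jet}, and Section \ref{growth-sec} deduces Theorems \ref{main} and
\ref{linear}. Section \ref{further} contains a consequence and a
question.

\section{Preliminaries}\label{prelim}

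We regard rational functions as self-maps of $\bP^1(\bC)$, and write
$fg$ for $f\circ g$ and $f^n$ for the $n$th iterate of $f$. The set of
points with finite orbit under $f$ is denoted by $\Prep(f)$. If $S$ is a
finite generating set of a semigroup $\cS$, then $S^{\le n}$ is the set
of elements given by words in $S$ of length at most $n$. The growth of
$\cS$ is \emph{polynomially bounded} if $|S^{\le n}|=O(n^r)$ for some
$r$, and \emph{linear} if $|S^{\le n}|$ lies between two positive
multiples of $n$. Neither property depends on $S$. Adjoining the
identity map affects neither these properties nor the existence of a
free subsemigroup, so we always include it, as the empty word.

A nonconstant rational function is surjective, and can therefore be
cancelled on the right. This has the following well-known consequence.

\begin{lem}\label{ore}
If two nonconstant rational functions $f$ and $g$ do not freely generate
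a free semigroup, then $af=bg$ for some words $a$ and $b$ in $f$ and $g$.
\end{lem}

\begin{proof}
Take two different words that define the same function. After adding a
suitable letter to the left of both, we may assume that neither is a
suffix of the other. Now cancel their longest common suffix.
\end{proof}

A fixed point $\alpha$ of $f$ is \emph{repelling} if its multiplier
$f'(\alpha)$ has absolute value greater than $1$. The Julia set of a
rational function of degree greater than $1$ is nonempty, has no
isolated points, and is the closure of the set of repelling periodic
points \cite[\S4 and Theorem 14.1]{MilBook}. We need only the following
part of this statement.

\begin{thm}[Fatou, Julia]\label{FJ}
If $f\in\bC(x)$ has degree greater than $1$, then some iterate of $f$
has a repelling fixed point that is not isolated in $\Prep(f)$.
\end{thm}

\section{Proof of Theorem \ref{jet}}\label{jet-sec}

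Throughout this section $\cS$ satisfies the hypotheses of Theorem
\ref{jet}. In particular, Lemma \ref{ore} applies to any two of its
elements.

\subsection{A criterion for freeness}

The maps $t\mapsto\nu t$ and $t\mapsto\nu t+1$ generate a free semigroup
when $|\nu|\ge2$. Our first lemma finds this familiar example in a
Taylor coefficient.

\begin{lem}\label{local}
Let $u\ne v$ be rational functions that fix $\beta\in\bC$ and have the
same multiplier $\mu$ there. If $|\mu|\ge2$, then $u$ and $v$ freely
generate a free semigroup.
\end{lem}

\begin{proof}
We may take $\beta=0$. Write $v-u=cx^{k+1}+O(x^{k+2})$ with $c\ne0$ and
$k\ge1$. For a word $w=\varphi_{n-1}\cdots\varphi_0$, put
$\epsilon_i=0$ if $\varphi_i=u$ and $\epsilon_i=1$ if $\varphi_i=v$.
Then
\begin{equation}\label{digits}
w-u^n=c\mu^{n-1}\Bigl(\sum_{i=0}^{n-1}\epsilon_i\mu^{ki}\Bigr)x^{k+1}
+O(x^{k+2}).
\end{equation}
This follows by induction on $n$, since
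\begin{align*}
\varphi_n\circ w-u^{n+1}
&=(\varphi_n-u)\circ w+(u\circ w-u\circ u^n)\\
&=\epsilon_n c\,\mu^{n(k+1)}x^{k+1}+\mu\cdot(w-u^n)+O(x^{k+2}).
\end{align*}
The function $w$ determines $n$, because $w'(0)=\mu^n$, and hence it
determines the sum in \eqref{digits}. As $|\mu^k|\ge2$, we have
$|\mu^{kj}|>\sum_{0\le i<j}|\mu^{ki}|$ for all $j$, so the sum
determines the digits $\epsilon_i$.
\end{proof}

\subsection{Heights and finite orbits}

We use two basic properties of heights \cite[\S3.3 and \S4]{Mor}. When
$K$ is a number field, $h$ is the usual Weil height.

\begin{thm}[Northcott, Moriwaki]\label{height}
Let $K$ be a finitely generated extension of $\bQ$. There is a function
$h\colon\bP^1(\Kbar)\to\bR$ such that
\begin{itemize}
\item[(a)] $h\circ\varphi-(\deg\varphi)h$ is bounded for each
nonconstant $\varphi\in K(x)$; and
\item[(b)] $\{z\in\bP^1(L): h(z)\le M\}$ is finite for each finite
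extension $L$ of $K$ and each $M\in\bR$.
\end{itemize}
\end{thm}

The first half of the next proof is a short form of the argument for
\cite[Theorem 1.3]{BHPT}. For the second half, compare
\cite[Section 3]{Bea1}.

\begin{lem}\label{finite}
If $f\in\cS$ has degree greater than $1$, then every point of $\Prep(f)$
has finite orbit under $\cS$.
\end{lem}

\begin{proof}
Let $K\subset\bC$ be a finitely generated field over which $\cS$ is
defined, and take $h$ as in Theorem \ref{height}. Note that
$\Prep(f)\subset\bP^1(\Kbar)$. Let $g\in\cS$ also have degree greater
than $1$, and let $C$ bound $|h\circ\varphi-(\deg\varphi)h|$ for
$\varphi=f$ and $\varphi=g$. Since both degrees are at least $2$,
induction on length gives Tate's estimate
\begin{equation}\label{tate}
|h\circ w-(\deg w)h|\le C(\deg w-1)
\end{equation}
for every word $w$ in $f$ and $g$. Taking $w=f^m$ with $m\to\infty$, we
see that $h$ is bounded on $\Prep(f)$.

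Fix $z\in\Prep(f)$ and $n\ge1$. For each $m\ge1$, Lemma \ref{ore} gives
words $a$ and $b$ in $f^m$ and $g^n$ with $af^m=bg^n$. By \eqref{tate},
\[
(\deg b)\bigl(h(g^n(z))-C\bigr)\le h(bg^n(z))=h(af^m(z))
\le(\deg a)\bigl(h(f^m(z))+C\bigr).
\]
As $m\to\infty$, the ratio $\deg a/\deg b=(\deg g)^n/(\deg f)^m$ tends
to $0$ while $h(f^m(z))$ stays bounded. Hence $h(g^n(z))\le C$. This
holds for all $n$, so $z\in\Prep(g)$ by Theorem \ref{height}(b). By
symmetry, $\Prep(f)=\Prep(g)$.

Now let $w\in\cS$ be arbitrary and take $g=fw$. Then
$f(w(z))\in\Prep(g)=\Prep(f)$, so $w(z)\in\Prep(f)$. The $\cS$-orbit of
$z$ therefore has bounded height. It lies in $\bP^1(K(z))$, so it is
finite.
\end{proof}

\subsection{Multipliers on a minimal orbit}

\begin{lem}\label{orbit}
After a M\"obius change of coordinate, there is a nonempty finite set
$\cO\subset\bC$ such that the following hold for every $\beta\in\cO$:
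\begin{itemize}
\item[(i)] the $\cS$-orbit of $\beta$ is $\cO$;
\item[(ii)] every $g\in\cS$ that fixes $\beta$ has $|g'(\beta)|\ge1$;
\item[(iii)] some $a\in\cS$ fixes $\beta$ and has $|a'(\beta)|>1$.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{FJ}, some $f\in\cS$ of degree greater than $1$ has a
repelling fixed point $\alpha$ that is not isolated in $\Prep(f)$. The
$\cS$-orbit of $\alpha$ is finite by Lemma \ref{finite}, and we choose
the coordinate so that it avoids $\infty$. Let $\cO$ be a minimal
nonempty subset of this orbit that $\cS$ maps into itself. Then (i)
holds by minimality. Fix $\beta\in\cO$ and write $\beta=w(\alpha)$ with
$w\in\cS$.

By Lemma \ref{finite}, points with finite $\cS$-orbit accumulate at
$\alpha$. Their images under $w$ also have finite $\cS$-orbit, and they
accumulate at $\beta$ because $w$ is continuous and finite-to-one.
Suppose that $g\in\cS$ fixes $\beta$ and $|g'(\beta)|<1$. Then
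$0<|g(z)-\beta|<|z-\beta|$ on a small punctured disk about $\beta$, so
every point of that punctured disk has infinite orbit under $g$. This
contradiction proves (ii).

For (iii), apply Lemma \ref{ore} to $w$ and $wf$ to find $a,b\in\cS$
with
\begin{equation}\label{relation}
aw=bwf.
\end{equation}
Evaluating at $\alpha$ gives $a(\beta)=b(\beta)$. By (i), some element
of $\cS$ sends this point back to $\beta$. Composing \eqref{relation}
with that element on the left, we may assume that $a$ and $b$ both fix
$\beta$. Write $w(x)=\beta+c(x-\alpha)^e+\cdots$ with $c\ne0$ and
$e\ge1$. Comparing coefficients of $(x-\alpha)^e$ in \eqref{relation}
gives
\[
a'(\beta)=b'(\beta)\,f'(\alpha)^e.
\]
Since $|b'(\beta)|\ge1$ by (ii) and $|f'(\alpha)|>1$, we obtain
$|a'(\beta)|>1$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{jet}]
Take $\cO$, $\beta$, and $a$ as in Lemma \ref{orbit}. Suppose that
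$u,v\in\cS$ satisfy $u(\beta)=v(\beta)=\gamma$ and
$u'(\beta)=v'(\beta)$. By (i) there is an $r\in\cS$ with
$r(\gamma)=\beta$, and (ii), applied to $ru$, shows that
$|r'(\gamma)u'(\beta)|\ge1$. The functions $rua^n$ and $rva^n$ both fix
$\beta$ with multiplier $r'(\gamma)u'(\beta)a'(\beta)^n$, which has
absolute value at least $2$ for large $n$. They do not generate a free
semigroup, so they are equal by Lemma \ref{local}. Cancelling $a^n$
gives $ru=rv$. Since $r'(\gamma)\ne0$, the map $r$ is injective near
$\gamma$. Thus $u=v$ near $\beta$, and hence everywhere.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{linear}}\label{growth-sec}

Let $\cS$ be a semigroup of rational functions with a finite generating
set $S$ and no nonabelian free subsemigroup. As in
\cite[Lemma 4.1]{BHPT}, we first discard the constants. Let $S_0$ be the
set of nonconstant elements of $S$. A word with a constant letter
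defines the constant $w(c)$, where $c$ is the value of its leftmost
constant letter and $w$ is the word to the left of that letter. Hence
$|S_0^{\le n}|\le|S^{\le n}|\le(1+|S|)\,|S_0^{\le n}|$, and in both
proofs we may assume that $S=S_0$.

\begin{proof}[Proof of Theorem \ref{main}]
If every generator has degree $1$, then $\cS$ lies in $\PGL_2(\bC)$,
which embeds in $\GL_3(\bC)$. In this case we use, as \cite{BHPT} does,
the theorem of Okni\'nski and Salwa \cite{OS} stated in the
introduction. (Remark \ref{mobius} gives a direct argument.)

Otherwise, take $\cO$ as in Theorem \ref{jet}, fix $\beta\in\cO$, and
consider the finite set
\[
D=\{s'(\gamma): s\in S,\ \gamma\in\cO\}.
\]
If $u\in S^{\le n}$, then by the chain rule $u'(\beta)$ is a product of
at most $n$ elements of $D$. There are at most $(n+1)^{|D|}$ such
products, and $u(\beta)\in\cO$. Theorem \ref{jet} therefore gives
\[
|S^{\le n}|\le|\cO|\,(n+1)^{|D|}. \qedhere
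\]
\end{proof}

\begin{remark}\label{mobius}
For completeness, here is the standard ping-pong argument in degree $1$.
We show that the group $G$ generated by $\cS$ is virtually abelian,
which implies polynomially bounded growth.

Suppose first that, after conjugation, $\cS$ contains $f=\lambda x$ with
$\lambda$ not a root of unity. The finitely generated field of
definition of $\cS$ embeds in a local field in which $|\lambda|\ne1$
\cite[Lemma 4.1]{Tits}. Conjugating by $1/x$ if necessary, we have
$|\lambda|>1$. If $g\in\cS$ and $g(\infty)\notin\{0,\infty\}$, take
disjoint disks $U\ni\infty$ and $V\ni g(\infty)$ bounded away from $0$.
For large $n$, the injective maps $f^n$ and $gf^n$ send $U\cup V$ into
$U$ and $V$ respectively, so they generate a free semigroup. Hence the
$\cS$-orbit of $\infty$ lies in $\{0,\infty\}$, and likewise so does the
$\cS^{-1}$-orbit of $0$. These orbits are finite and thus $G$-invariant,
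so $G$ preserves $\{0,\infty\}$ and is virtually abelian.

If there is no such $f$, then the elements of $\cS$, lifted to
$\SL_2(\bC)$, have traces in $[-2,2]$. If one of them has infinite
order, we may take it to be $t=x+1$. For each $g\in\cS$ the traces of
$t^ng$ are bounded, which forces $g$ to fix $\infty$. Then
$g=\zeta x+b$ with $\zeta$ a root of unity, and the translations have
finite index in $G$. If all elements have finite order, then $\cS=G$ is
a finitely generated torsion subgroup of $\GL_3(\bC)$, and such a group
is finite by Schur's theorem.
\end{remark}

For Theorem \ref{linear} we quote two more facts. Iterates of a
non-special function are non-special \cite[\S4]{MilLattes}. By Ritt's
theorem \cite{Ritt, Ere}, two commuting rational functions of degree
greater than $1$ have a common iterate unless both are special.

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\cO$ be the set from Lemma \ref{orbit}, and let $D$ be as above.
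Let $g\in\cS$ be non-special of degree greater than $1$. After passing
to an iterate, we may assume that $g$ fixes a point $\beta\in\cO$. Let
$\cT$ be the semigroup of elements of $\cS$ that fix $\beta$. By Theorem
\ref{jet} and Lemma \ref{orbit}(ii), the map $t\mapsto t'(\beta)$ embeds
$\cT$ in $\bC^*$, so $\cT$ is commutative. For $t\in\cT$, Ritt's theorem
then gives $(tg)^k=g^\ell$ for some $k,\ell\ge1$, whence
$t'(\beta)^k=g'(\beta)^{\ell-k}$.

The group $\Lambda\subset\bC^*$ generated by the multipliers
$t'(\beta)$ thus has rank at most $1$. It is finitely generated, since
it lies in the group generated by $D\setminus\{0\}$, and it has an
element of absolute value greater than $1$ by Lemma \ref{orbit}(iii).
So $\log|\cdot|\colon\Lambda\to\bR$ has finite kernel and cyclic image.

For each $\gamma\in\cO$, fix $r_\gamma\in\cS$ with
$r_\gamma(\gamma)=\beta$. By Theorem \ref{jet}, an element
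$u\in S^{\le n}$ is determined by $\gamma=u(\beta)$ together with
$\lambda=r_\gamma'(\gamma)u'(\beta)\in\Lambda$. The chain rule gives
$\bigl|\log|\lambda|\bigr|=O(n)$, which leaves $O(n)$ choices for
$\lambda$. Hence $|S^{\le n}|=O(n)$. The iterates of a generator of
degree greater than $1$ show that $|S^{\le n}|\ge n$.
\end{proof}

\section{Further directions}\label{further}

Theorem \ref{jet} shows that $\cS$ acts faithfully on the direct sum of
the tangent lines at the points of $\cO$. So the semigroups in that
theorem are linear, even though they need not be left cancellative.

It is asked in \cite{BHPT} whether Theorem \ref{main} holds for
polarized endomorphisms in higher dimension, and Zhang \cite{Zhang} has
answered this for regular polynomial endomorphisms of $\bC^2$. The
proof of Lemma \ref{finite} makes no essential use of the dimension,
while that of Lemma \ref{orbit} does. This suggests the following
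question.

\begin{quest}
Let $\cS$ be a finitely generated semigroup of endomorphisms of
$\bP^N_{\bC}$ of degree greater than $1$, with no nonabelian free
subsemigroup. Is there a point with finite $\cS$-orbit at which the
elements of $\cS$ are determined by their jets of some fixed order?
\end{quest}

\end{document}
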